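# Sharp rates and limits beyond blow-up for the 2D nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlap and Graham proved that the one-point law of the logarithmically attenuated 2D nonlinear stochastic heat equation converges in $\mathcal W_2$ at rate $(\log|\log\rho|/|\log\rho|)^{1/2}$. They assume a growth bound on the nonlinearity and Lipschitz regularity of an associated decoupling function. We drop the growth bound, obtain the rate $|\log\rho|^{-1/2}$ in every $\mathcal W_p$, and show that this rate is optimal. For scalar equations we show that one may instead drop the regularity assumption, under a condition on the zeros of the nonlinearity. This gives convergence for merely continuous nonlinearities, including Feller and Fisher–Wright noise, and after the Lipschitz constant of the decoupling function has blown up.

## 1. Introduction

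### Setting

Let $W$ be an $\mathbb R^m$-valued space-time white noise on $\mathbb R_+\times\mathbb R^2$. Let $G_s(x)=(2\pi s)^{-1}e^{-|x|^2/(2s)}$, and let $\mathcal G_s$ be convolution with $G_s$. For $0<\rho<1/2$ put
$$L=\log(1+1/\rho),\qquad \gamma^2=4\pi/L,\qquad \ell(s)=L^{-1}\log(1+s/\rho).$$
For continuous $\sigma:\mathbb R^m\to\mathbb R^{m\times m}$ we consider the two equations
$$dv=\tfrac12\Delta v\,dt+\gamma\,\mathcal G_\rho[\sigma(v)\,dW],\tag{1.1a}$$
$$dv=\tfrac12\Delta v\,dt+\gamma\,\sigma(v)\,\mathcal G_\rho\,dW,\tag{1.1b}$$
with deterministic bounded initial data $v_0$. Matrices carry the Frobenius norm.

A *solution* is a predictable mild solution whose moments of all orders are, for fixed $\rho$, bounded on each $[0,T]\times\mathbb R^2$. For Lipschitz $\sigma$ there is exactly one. For other $\sigma$ our results apply to any solution; see [MPS] for weak existence for (1.1b).

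The limit is described by the forward-backward SDE
$$d\Gamma_{a,Q}(\tau)=J(Q-\tau,\Gamma_{a,Q}(\tau))\,dB(\tau),\quad \Gamma_{a,Q}(0)=a,\quad J(q,b)^2=\mathbb E\,(\sigma\sigma^{T})(\Gamma_{b,q}(q)),\tag{1.2}$$
where $J$ is symmetric and nonnegative definite. Let $\bar Q(\sigma)$ be the supremum of those $Q$ for which (1.2) has a solution $J$ that is continuous on $[0,Q]\times\mathbb R^m$ and uniformly Lipschitz in $b$. We also consider the growth condition
$$|\sigma(b)|^2\le M+\beta^2|b|^2.\tag{G}$$

### Previous results

Caravenna, Sun and Zygouras [CSZ] found the log-normal limit for linear $\sigma$. Dunlap and Gu [DGu] discovered (1.2) and proved convergence for scalar $\sigma$ with $\sigma(0)=0$ and $\operatorname{Lip}\sigma<1$.

The strongest general result I know is due to Dunlap and Graham [DG, Theorem 1.4 and Corollary 1.6]. Suppose that $\sigma$ is Lipschitz, that (G) holds with $\beta<1$, and that $\bar Q(\sigma)>1$. Then for $T\in[\bar T^{-1},\bar T]$ and $a=\mathcal G_Tv_0(x)$,
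$$\mathcal W_2\big(v_T(x),\Gamma_{a,1}(1)\big)\le C(1+\|v_0\|_\infty)\sqrt{(\log L)/L}.\tag{1.3}$$
They expected this rate to be tight up to the factor involving $\log L$.

The companion paper [DG2] gives sufficient conditions for $\bar Q>1$ when $m=1$. It also shows that the Lipschitz constant of $J$ can blow up at a zero of $\sigma$. Later work treats the special family $\sigma^2=\beta^2(\alpha^2+b^2)$ with $\beta\ge1$ [DM], and long-range noises [DHL, CD].

Under (G) with $\beta<1$, [DG, Proposition 4.4] bounds moments of order close to $2$. Bounds of all orders are known for the directed polymer, which is the discrete linear model [LZ, CZ]. The nonlinear case is left open in [DG, Remark 4.6].

### New results

Theorems 1–3 hold for both (1.1a) and (1.1b).

**Theorem 1 (sharp rate, no growth condition).** *Let $\sigma$ be Lipschitz, $Q_*<\bar Q(\sigma)$ and $1\le p<\infty$.*

*(i) There is $C=C(\sigma,Q_*,p)$ such that for $\rho<1/C$, all $T>0$ with $\ell(T)\le Q_*$, and all $x$ and $v_0$,*
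$$\mathcal W_p\big(v_T(x),\Gamma_{a,\ell(T)}(\ell(T))\big)\le C(1+\|v_0\|_\infty)\,L^{-1/2},\qquad a=\mathcal G_Tv_0(x).$$

*(ii) If $\bar Q(\sigma)>1$ and $T\in[\bar T^{-1},\bar T]$, the same bound holds for $\mathcal W_p(v_T(x),\Gamma_{a,1}(1))$, with $C=C(\sigma,\bar T,p)$.*

*(iii) Suppose that $\bar Q(\sigma)>1$, and that $\sigma$ has a zero but does not vanish identically. Then there is $v_0$ such that $\liminf_{\rho\to0}L^{1/2}\,\mathcal W_p(v_1(0),\Gamma_{a,1}(1))>0$.*

**Theorem 2 (all moments, no regularity condition).** *Let $\sigma$ be continuous and satisfy (G). Let $Q_*<\beta^{-2}$ and $p<\infty$. There is $C$ such that $\|v_T(x)\|_p\le C(1+\|v_0\|_\infty)$ whenever $\rho<1/C$ and $\ell(T)\le Q_*$.*

For $m=1$ we need a notion of solution to (1.2) that does not refer to $J$. A *weak solution on $[0,Q]$* is a pair $(X,Y)$ on a filtered probability space satisfying the usual conditions. Here $X$ is a continuous square-integrable martingale, $Y$ is the càdlàg martingale $Y_\tau=\mathbb E[\sigma^2(X_Q)\mid\mathcal F_\tau]$, and $d\langle X\rangle=Y\,d\tau$. We use the condition
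$$\int_{z-\delta}^{z+\delta}\log\sigma^2(b)\,db=-\infty\quad\text{for every zero $z$ of $\sigma$ and every }\delta>0.\tag{Z}$$
It holds automatically if $\{\sigma\ne0\}$ is an interval, bounded or not.

**Theorem 3 (continuous scalar nonlinearities).** *Let $m=1$. Let $\sigma$ be continuous and satisfy (Z) and (G) with $\beta<1$.*

*(i) There is a unique continuous $H:[0,1]\times\mathbb R\to[0,\infty)$ such that every weak solution on $[0,Q]$, $Q\le1$, satisfies $Y_\tau=H(Q-\tau,X_\tau)$. With $J=\sqrt H$, the SDE in (1.2) has a pathwise unique solution, and (1.2) holds.*

*(ii) For all $T>0$, $x$, $v_0$ and $p<\infty$, we have $\mathcal W_p(v_T(x),\Gamma_{a,1}(1))\to0$ as $\rho\to0$, where $a=\mathcal G_Tv_0(x)$.*

**Corollary 4.** *Consider (1.1b) with $m=1$, and let $\sigma$ be any Lipschitz function satisfying (G) with $\beta<1$. Suppose that $v_0$ is constant, or takes values in the closure of one component $I$ of $\{\sigma\neq0\}$. Then $v_T(x)$ converges in every $\mathcal W_p$.*

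Indeed, zeros of $\sigma$ are constant solutions. By the comparison principle [CH], $v$ stays in $\bar I$. So Theorem 3 applies with $\sigma\mathbf 1_I$ in place of $\sigma$.

Section 7 gives nonlinearities that are covered by Theorem 1 or Theorem 3 but not by (1.3). Theorem 3 gives no rate, and we do not discuss multipoint statistics.

**Method.** From [DGu, DG] we take the martingale $\mathcal G_{T-r}v_r(x)$, the clock $\ell$, and the aim of comparing local averages of $\sigma\sigma^T(v)$ with $J^2$. We do not turn off the noise or induct on scales. For Theorem 1 we average Itô's formula in space and close a single linear Gronwall inequality. For Theorem 3 we zoom in on a uniformly random space-time point, which turns local averages into exact martingales.

## 2. Preliminaries

In Sections 2–4, $\sigma$ has at most linear growth. We fix $Q_*$ and $p\ge4$; smaller $p$ follow by Jensen's inequality. Define $T_*$ by $\ell(T_*)=Q_*$. All triples $(t,s,x)$ satisfy $t,s\ge0$ and $t+s\le T_*$. Put
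$$K=1+\|v_0\|_\infty+\sup_{t\le T_*,\,x}\|v_t(x)\|_p,\qquad \varepsilon(t,s)^2=\frac1L+\frac{s+\rho}{t+s+\rho}.$$
For now we know only that $K$ is finite. Constants $C$ depend only on $\sigma$, $Q_*$, $p$ and the constants in (G). We write $N^*=\sup_r|N_r|$.

### The martingale

Let $V(t,s,x)=\mathcal G_sv_t(x)$. Define a probability measure $\pi_{s,x,z}$ to be $\delta_z$ for (1.1a), and $G_s(x-y)G_\rho(y-z)\,dy/G_{s+\rho}(x-z)$ for (1.1b). Let $\Sigma_t(s,x,z)=\int\sigma(v_t(y))\,\pi_{s,x,z}(dy)$, so that $\|\Sigma_t\|_p\le CK$. For both equations,
$$X^{T,x}_r:=V(r,T-r,x)=\mathcal G_Tv_0(x)+\gamma\int_0^r\!\!\int G_{T-r'+\rho}(x-z)\,\Sigma_{r'}(T-r',x,z)\,W(dr',dz).$$
This is a continuous martingale ending at $v_T(x)$.

Let $\mu_{s,x}(dz)=G_{(s+\rho)/2}(x-z)\,dz$. Since $G_u^2=G_{u/2}/(4\pi u)$,
$$d\langle X^{T,x}\rangle_r=A(r,T-r,x)\,\ell'(T-r)\,dr,\qquad A(t,s,x)=\int(\Sigma_t\Sigma_t^T)(s,x,z)\,\mu_{s,x}(dz).$$
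We also write $A^0(t,s,x)=\int(\sigma\sigma^T)(v_t(z))\,\mu_{s,x}(dz)$. For (1.1a), $A=A^0$.

Under $\mu_{s,x}(dz)\pi_{s,x,z}(dy)$, the vectors $y-z$ and $y-x$ are centred Gaussians. By direct computation, their variances per coordinate lie in $[0,\rho]$ and $[s/2,s+\rho]$ respectively.

The Burkholder–Davis–Gundy (BDG) and Minkowski inequalities give, for $p_0\ge2$,
$$\Big\|\Big(\iint F\,dW\Big)^*\Big\|_{p_0}^2\le C\iint\|F_r(z)\|_{p_0}^2\,dz\,dr.\tag{2.1}$$

### Two matrix inequalities

The Araki–Yamagami inequality [AY] states that $\big\||S|-|S'|\big\|_{HS}\le\sqrt2\,\|S-S'\|_{HS}$, where $|S|=(S^*S)^{1/2}$. For matrix-valued $\phi,\psi$ and any measure $\nu$, it gives
$$\Big|\Big(\int\phi\phi^Td\nu\Big)^{1/2}-\Big(\int\psi\psi^Td\nu\Big)^{1/2}\Big|^2\le2\int|\phi-\psi|^2d\nu.\tag{2.2}$$
In particular,
$$|A^{1/2}-(A^0)^{1/2}|^2(t,s,x)\le2\iint|\sigma(v_t(y))-\sigma(v_t(z))|^2\,\pi_{s,x,z}(dy)\,\mu_{s,x}(dz).\tag{2.3}$$

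Next, for nonnegative definite $Y,j$ and arbitrary matrices $E,R$,
$$Y=j^2+(jE+R)+(jE+R)^T\quad\Longrightarrow\quad|Y^{1/2}-j|\le C(|E|+|R|^{1/2}).\tag{2.4}$$
To see this, put $Y'=(j+E)^T(j+E)$. By (2.2), $|Y'^{1/2}-j|\le\sqrt2|E|$. The Powers–Størmer inequality [PS] bounds $|Y^{1/2}-Y'^{1/2}|^2$ by the trace norm of $Y-Y'=R+R^T-E^TE$.

### Three lemmas

**Lemma 2.1 (regularity).** *With $t_0=t\wedge t'$ and $s_0=s\wedge s'$,*
$$\|V(t,s,x)-V(t',s',x')\|_p^2\le CK^2\varepsilon(t_0,s_0)^2\Big(1+\frac{|t-t'|+|s-s'|+|x-x'|^2}{s_0+\rho}\Big).$$

*Proof.* First let $t=t'$ and $s=s'$. The deterministic parts differ by at most $CK\min\{1,|x-x'|/\sqrt{t+s}\}$. The second bound suffices if $t+s\ge\rho$. Otherwise $\varepsilon^2\ge1/2$ and the first bound suffices.

By (2.1), the stochastic parts contribute at most $CK^2\gamma^2\int_s^\infty\|k_u\|_{L^2}^2du$. Here, with $\delta G_u=G_u(x-\cdot)-G_u(x'-\cdot)$, we may take $k_u=|\delta G_u|*G_\rho$ for both equations. We have
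$$\|k_u\|^2_{L^2}\le C\min\{(u+\rho)^{-1},\,|x-x'|^2u^{-2}\}.$$
Splitting at $u=s+\rho$ bounds the integral by $C(1+|x-x'|^2/(s+\rho))$.

In general, $V(t',s',x')-V(t_0,s'+t'-t_0,x')$ is a martingale increment. Its squared $L^p$ norm is at most $CK^2|t-t'|/(L(s_0+\rho))$. Also, $V(t_0,s'+t'-t_0,x')$ is a Gaussian average of $V(t_0,s_0,\cdot)$, so the first case compares it with $V(t_0,s_0,x)$. Treat $V(t,s,x)$ in the same way. ∎

**Lemma 2.2 (averaging).** *Let $0<s\le t\le T_*$, and let $\nu$ be a probability measure with $\|\nu*G_\rho\|_{L^2}^2\le C/(s+\rho)$. Let $Z^y_r$ be jointly measurable, predictable linear maps from $\mathbb R^m$ to a Euclidean space. Put $N_r=\int\nu(dy)\int_{t-s}^rZ^y\,dX^{t,y}$ for $r\le t$. If $(p_0,p_1)$ is $(p,\infty)$ or $(p/2,p)$, then*
$$\|N^*\|_{p_0}^2\le\frac{CK^2}{L(s+\rho)}\int_{t-s}^t\sup_y\|Z^y_r\|_{p_1}^2\,dr.$$

*Proof.* By the stochastic Fubini theorem, $N=\gamma\iint F\,dW$ with
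$$F_r(z)=\int G_{t-r+\rho}(y-z)\,Z^y_r\,\Sigma_r(t-r,y,z)\,\nu(dy).$$
Hölder's inequality gives $\|F_r(z)\|_{p_0}\le CK\sup_y\|Z_r^y\|_{p_1}\,(\nu*G_{t-r+\rho})(z)$. Now use (2.1) and $\|\nu*G_{t-r+\rho}\|_{L^2}\le\|\nu*G_\rho\|_{L^2}$. ∎

The hypothesis on $\nu$ holds for Gaussians of variance at least $s/2$. If $s\geq\rho$, it also holds for the uniform measure on a square of side $\sqrt s$.

**Lemma 2.3 (Gronwall in the scale variable).** *For a bounded measurable function $\phi(t,s,x)\ge0$, put*
$$\Phi(\lambda)=\sup_{T\le T_*,\,y}\int_0^T\mathbf 1_{\{\ell(u)\le\lambda\}}\,\phi(T-u,u,y)\,d\ell(u).$$
*Suppose $\phi(t,s,x)\le\alpha\,\varepsilon(t,s)^\theta+C\,\Phi(\ell(s))$ for all $s>0$, where $\theta\in\{1,2\}$. Then $\Phi(Q_*)\le C'\alpha L^{-\theta/2}$.*

*Proof.* We have $\int_0^T\varepsilon(T-u,u)^2d\ell(u)\le(Q_*+1)/L$. Integrating the hypothesis, with Cauchy–Schwarz if $\theta=1$, gives $\Phi(\lambda)\le C\alpha L^{-\theta/2}+C\int_0^\lambda\Phi$. Apply Gronwall's inequality. ∎

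Note that $\varepsilon(t,s)^2\ge1/2$ if $s>t$, while $\varepsilon(t-s,s)^2\le2\varepsilon(t,s)^2$ if $s\le t$.

## 3. Proof of Theorem 2

Put
$$P(q,b)=\frac{M+\beta^2|b|^2}{1-\beta^2q},\qquad\kappa(q)=\frac{\beta^2}{1-\beta^2q},\tag{3.1}$$
and $D(t,s,x)=\operatorname{tr}A(t,s,x)-P(\ell(s),V(t,s,x))$. Let $\phi=\|D_+\|_{p/2}$, so that $\phi\le CK^2$. We claim that
$$\phi(t,s,x)\le CK^2\varepsilon(t,s)+C\Phi(\ell(s)).\tag{3.2}$$
This is trivial if $s>t$, so let $s\le t$.

Let $\nu$ be the $y$-marginal of $\mu_{s,x}(dz)\pi_{s,x,z}(dy)$. By Jensen's inequality and (G), $\operatorname{tr}A(t,s,x)\le\int P(0,v_t(y))\,\nu(dy)$. Since $\partial_qP=\kappa P$, Itô's formula gives
$$P(0,v_t(y))=P(\ell(s),X^{t,y}_{t-s})+\int_{t-s}^t2\kappa(\ell(t-r))X^{t,y}_r\cdot dX^{t,y}_r+\int_0^s\kappa(\ell(u))\,D(t-u,u,y)\,d\ell(u).$$

Integrate against $\nu$ and estimate in $L^{p/2}$. By Lemma 2.1, the first term is within $CK^2\varepsilon(t,s)$ of $P(\ell(s),V(t,s,x))$. By Lemma 2.2, the second has norm at most $CK^2L^{-1/2}$. Since $\kappa\ge0$, the positive part of the third has norm at most $C\Phi(\ell(s))$. This proves (3.2).

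Lemma 2.3 now gives $\Phi(Q_*)\le CK^2L^{-1/2}$. Since $\operatorname{tr}A\le P+D_+$, BDG yields
$$\|X^{T,x}_r\|_p^2\le2\|v_0\|_\infty^2+C\int_0^r(1+\|X^{T,x}_{r'}\|_p^2)\,\ell'(T-r')\,dr'+CK^2L^{-1/2}.$$
By Gronwall's inequality, $K^2\le C(1+\|v_0\|^2_\infty)+CK^2L^{-1/2}$. Because $K<\infty$, the last term can be absorbed when $L$ is large. ∎

## 4. Proof of Theorem 1

Now $\sigma$ is Lipschitz and $Q_*<\bar Q(\sigma)$. In this section we set
$$D(t,s,x)=A(t,s,x)^{1/2}-J(\ell(s),V(t,s,x)),\qquad\phi=\|D\|_p^2\le CK^2,$$
and define $\Phi$ as in Lemma 2.3. Since $J$ need not be differentiable or invertible, we first construct a substitute.

**Lemma 4.1.** *For $\delta\in(0,1]$ there are continuous functions $g,j$ on $[0,Q_*]\times\mathbb R^m$, with values in symmetric matrices $\ge\delta\,\mathrm{Id}$, such that:*

1. *$g$ and $j$ are $C$-Lipschitz in $b$, and $|g-J|+|j-J|\le C\delta$;*
2. *$|j(q,b)-j(q',b)|\le C(1+|b|)|q-q'|^{1/2}$;*
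3. *$h=j^2$ is $C^{1,2}$, and $\partial_qh=\frac12\sum_{k,l}(g^2)_{kl}\,\partial_k\partial_lh$.*

*The constant $C$ does not depend on $\delta$.*

*Proof.* Let $g$ be $\delta\,\mathrm{Id}$ plus the mollification of $J$ in $b$ at scale $\delta$. Let $\Theta_{b,q}$ solve the SDE in (1.2) with $g$ in place of $J$. Put $h(q,b)=\mathbb E\,g(0,\Theta_{b,q}(q))^2$ and $j=h^{1/2}$. The $b$-derivatives of $g$ are bounded and continuous, so property 3 is Kolmogorov's backward equation [F, Ch. 5, §6].

The usual stability estimates for Lipschitz SDEs give
$$\|\Theta_{b,q}(q)-\Theta_{b',q}(q)\|_2\le C|b-b'|,\qquad\|\Theta_{b,q}(q)-\Gamma_{b,q}(q)\|_2\le C\delta.$$
For $q'<q$, the process $\Theta_{b,q}(q-q'+\cdot)$ solves the same SDE as $\Theta_{b,q'}$. It starts within $C(1+|b|)(q-q')^{1/2}$ of $b$ in $L^p$. Hence
$$\mathcal W_p\big(\Theta_{b,q}(q),\Theta_{b,q'}(q')\big)\le C(1+|b|)(q-q')^{1/2}.\tag{4.1}$$
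Since $J(q,b)^2=\mathbb E\,J(0,\Gamma_{b,q}(q))^2$, properties 1 and 2 follow from (2.2). ∎

From now on $\delta=L^{-1/2}$.

### A coupling

Enlarge the probability space by one independent Brownian motion $\tilde B$. Write $A=A(r,t-r,y)$, let $\dagger$ denote the pseudoinverse, and set
$$dB^{t,y}_r=(A^{1/2})^\dagger\,dX^{t,y}_r+(\mathrm{Id}-AA^\dagger)\sqrt{\ell'(t-r)}\,d\tilde B_r.$$
Then $d\langle B^{t,y}\rangle_r=\mathrm{Id}\,\ell'(t-r)\,dr$ and $dX^{t,y}=A^{1/2}dB^{t,y}$.

Given $s\le t$ and an $\mathcal F_{t-s}$-measurable $b\in L^p$, let $\Theta^y$ solve
$$d\Theta^y_r=g(\ell(t-r),\Theta^y_r)\,dB^{t,y}_r\quad\text{on }[t-s,t],\qquad\Theta^y_{t-s}=b.$$
Picard iteration provides a version that is jointly measurable in $y$. Put $e^y_r=A(r,t-r,y)^{1/2}-g(\ell(t-r),\Theta^y_r)$. Then
$$d\Theta^y=dX^{t,y}-e^y\,dB^{t,y},\qquad|e_r^y|\le|D(r,t-r,y)|+C\delta+C|X^{t,y}_r-\Theta^y_r|.$$
The BDG, Minkowski and Gronwall inequalities give
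$$\|(X^{t,y}-\Theta^y)^*\|_p^2+\int_{t-s}^t\|e^y_r\|_p^2\,\ell'(t-r)\,dr\le C\big(\|X^{t,y}_{t-s}-b\|_p^2+L^{-1}+\Phi(\ell(s))\big).\tag{4.2}$$
Both (4.1) and (4.2) also hold with $J$ in place of $g$, by the same proofs.

### The main estimate

**Proposition 4.2.** *For $s>0$, $\ \|D(t,s,x)\|_p\le C\eta$, where $\eta^2=K^2\varepsilon(t,s)^2+\Phi(\ell(s))$.*

*Proof.* We may assume $s\le t$. Take $b=V(t-s,s,x)$ in the coupling, and write $\mu=\mu_{s,x}$. By Lemma 2.1, the $\mu$-integral of the left side of (4.2) is at most $C\eta^2$. Define
$$j_0=j(\ell(s),b),\qquad j^y_r=j(\ell(t-r),\Theta^y_r),\qquad Y_r=\int(j^y_r)^2\mu(dy),\qquad S=\sup_r|Y_r^{1/2}-j_0|.$$
Then $Y_{t-s}=j_0^2$, $Y_r\ge\delta^2\mathrm{Id}$ and $\|S\|_p<\infty$.

*Step 1: reduction.* Each of the following has $L^p$ norm at most $C\eta$:

- $A(t,s,x)^{1/2}-A^0(t,s,x)^{1/2}$, by (2.3), Lemma 2.1 and $\varepsilon(t,0)\le\varepsilon(t,s)$;
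- $A^0(t,s,x)^{1/2}-Y_t^{1/2}$, by (2.2) and (4.2), since $A^0=\int J(0,X^{t,y}_t)^2\mu(dy)$;
- $j_0-J(\ell(s),V(t,s,x))$, by Lemmas 2.1 and 4.1.

It therefore suffices to show $\|S\|_p\le C\eta$.

*Step 2: decomposition.* Let $U^y_r=\nabla_bj(\ell(t-r),\Theta^y_r)$. This is a linear map from $\mathbb R^m$ to symmetric matrices, of norm at most $C$. By Itô's formula and property 3 of Lemma 4.1, $(j^y)^2$ has no drift:
$$d(j^y)^2=j^y\,U^y[d\Theta^y]+\big(j^y\,U^y[d\Theta^y]\big)^T.$$
Define the following matrix-valued martingales, all started from $0$ at time $t-s$:
$$E^1=\int\mu(dy)\int U^y[dX^{t,y}],\qquad R^1=\int\mu(dy)\int(j^y-j_0)\,U^y[dX^{t,y}],$$
$$E^2=\int\mu(dy)\int Y^{-1/2}j^y\,U^y[e^y\,dB^{t,y}],\qquad R^2=\int(Y^{1/2}-j_0)\,dE^2.$$
By the stochastic Fubini theorem, $j_0E^2+R^2=\int Y^{1/2}dE^2=\int\mu(dy)\int j^yU^y[e^ydB^{t,y}]$. So with $E=E^1-E^2$ and $R=R^1-R^2$,
$$Y=j_0^2+(j_0E+R)+(j_0E+R)^T.$$
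By (2.4),
$$\|S\|_p\le C\|E^*\|_p+C\|R^*\|_{p/2}^{1/2}.\tag{4.3}$$

*Step 3: the terms driven by $X$.* Lemma 2.2 gives $\|(E^1)^*\|_p\le CKL^{-1/2}\le C\eta$.

The linear growth of $g$ gives $\|\Theta^y_r-b\|_p^2\le CK^2(\ell(s)-\ell(t-r))$. By Lemma 4.1, the same bound holds for $\|j^y_r-j_0\|_p^2$. Moreover,
$$\int_0^s(\ell(s)-\ell(u))\,du=\int_0^su\,\ell'(u)\,du\le s/L.$$
Hence Lemma 2.2 gives $\|(R^1)^*\|_{p/2}\le CK^2/L\le C\eta^2$.

*Step 4: the terms driven by the coupling error.* Let $\langle E^2\rangle$ be the sum of the quadratic variations of the entries of $E^2$. Then $(d\langle E^2\rangle/dr)^{1/2}$ is the Hilbert–Schmidt norm of the integrand of $E^2$ with respect to $(W,\tilde B)$. By the triangle inequality,
$$\frac{d\langle E^2\rangle_r}{dr}\le C\ell'(t-r)\Big(\int|Y_r^{-1/2}j^y_r|\,|e^y_r|\,\mu(dy)\Big)^2.$$
The definition of $Y$ gives the identity
$$\int|Y^{-1/2}j^y|^2\mu(dy)=\operatorname{tr}(Y^{-1/2}YY^{-1/2})=m.$$
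So Cauchy–Schwarz and (4.2) yield $\|\langle E^2\rangle_t\|_{p/2}\le C\eta^2$. By BDG and Hölder's inequality,
$$\|(E^2)^*\|_p\le C\eta,\qquad\|(R^2)^*\|_{p/2}\le C\|S\,\langle E^2\rangle_t^{1/2}\|_{p/2}\le C\eta\|S\|_p.$$

Now (4.3) reads $\|S\|_p\le C\eta+C(\eta\|S\|_p)^{1/2}$. Since $\|S\|_p<\infty$, it follows that $\|S\|_p\le C\eta$. ∎

### Proof of (i) and (ii)

Proposition 4.2 and Lemma 2.3 give $\Phi(Q_*)\le CK^2/L$. Apply (4.2) with $J$ in place of $g$, and with $s=t=T$, $y=x$ and $b=a$. After the deterministic time change $\tau=\ell(T)-\ell(T-r)$, the process $\Theta^x$ is a copy of $\Gamma_{a,\ell(T)}$. We obtain
$$\|(X^{T,x}-\Theta^x)^*\|_p\le CKL^{-1/2}.\tag{4.4}$$
Since $\|\Theta^x_T\|_p\le C(1+|a|)$, this implies $K\le C(1+\|v_0\|_\infty)+CKL^{-1/2}$. For large $L$ we absorb the last term, and then (4.4) proves (i).

For (ii), take $Q_*\in(1,\bar Q)$. Use (4.1) for $\Gamma$, together with $|\ell(T)-1|\le(\log\bar T)/L$. ∎

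### Proof of (iii)

Let $\sigma(z)=0\ne\sigma(z+w)$, and take $v_0(y)=z+w\operatorname{sgn}(y_1)$. At $x=0$ we have $a=z$. The constant $z$ solves the SPDE, so (ii) forces $\Gamma_{z,1}(1)=z$. The distance in question is therefore $\|v_1(0)-z\|_p$. Itô's isometry gives
$$L\,\|v_1(0)-z\|_2^2=\int_0^1\mathbb E\operatorname{tr}A(1-s,s,0)\,\frac{ds}{s+\rho}.$$
For fixed $s\in(0,1)$, (2.3), Lemma 2.1 and (ii) show that
$$\mathbb E\operatorname{tr}A(1-s,s,0)\longrightarrow\int G_{s/2}(y)\,|J(1,\mathcal G_{1-s}v_0(y))|^2dy.$$

We check that this limit is positive. If $J(1,b)=0$, the nonnegative martingale $|J(1-\tau,\Gamma_{b,1}(\tau))|^2$ vanishes. Then $\Gamma_{b,1}\equiv b$, and so $\sigma(b)=0$. Hence $J(1,z+w)\ne0$. Since $\mathcal G_{1-s}v_0(y)\to z+w$ as $y_1\to\infty$, the limit is positive.

Fatou's lemma now proves (iii) for $p\ge2$. For $p<2$, use $\|\xi\|_2\le\|\xi\|_1^{1/3}\|\xi\|_4^{2/3}$ and the upper bound (ii) with $p=4$. ∎

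## 5. Proof of Theorem 3(i)

Let $f=\sigma^2$, and fix $Q_*\in(1,\beta^{-2})$. Primes denote derivatives in $b$. We compare weak solutions with classical solutions of
$$\partial_qF=\tfrac12FF''.\tag{5.1}$$
This approach to weak uniqueness is in the spirit of [MZZ]. The link between zeros of solutions of (5.1) and integrability of $\log f$ goes back to work of Bertsch and Ughi [BU].

### Step 1: comparison

**Lemma 5.1.** *Let $U$ be $\mathbb R$ or a compact interval. Let $F\in C^{1,2}([0,Q]\times U)$ solve (5.1), with $F''$ bounded. Given a weak solution, put $D_\tau=Y_\tau-F(Q-\tau,X_\tau)$ whenever $X_\tau\in U$. Suppose that $f\le F(0,\cdot)$ on $U$, and that almost surely $D_\tau\le0$ whenever $X_\tau\in\partial U$. Then almost surely $D_\tau\le0$ whenever $X_\tau\in U$. The same holds with all inequalities reversed.*

*Proof.* While $X$ is in the interior of $U$, Itô's formula gives $dD=dY-F'dX-\frac12F''D\,d\tau$. Fix $\tau_0$, and work on the event that $X_{\tau_0}$ is interior. Then $D_\tau\exp(\frac12\int_{\tau_0}^\tau F'')$, stopped when $X$ hits $\partial U$ or at time $Q$, is a local martingale. It is bounded in absolute value by $C(Y+1+(X^*)^2)$, so it is a martingale. Its terminal value is nonpositive, so $D_{\tau_0}\le0$. Conclude using rational $\tau_0$ and right-continuity. ∎

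We use two explicit solutions of (5.1) on $\mathbb R$. The first is $P$ from (3.1), with $M$ enlarged so that $f+1\le P(0,\cdot)$. The second is defined whenever $f\ge c>0$ on $[b_0-r,b_0+r]$:
$$\Pi(q,b)=\frac{c\,(r^2-(b-b_0)^2)}{r^2+cq}.$$
Lemma 5.1 gives
$$\Pi(Q-\tau,X_\tau)\le Y_\tau\le P(Q-\tau,X_\tau).\tag{5.2}$$

### Step 2: Dirichlet problems

Consider (5.1) on $[0,Q_*]\times U$, with $U$ a compact interval. Take as lateral data either $P$ or a positive constant. Take smooth positive initial data that coincide near $\partial U$ with $P(0,\cdot)$ or with that constant, respectively.

This problem has a positive solution $F\in C^{1,2}([0,Q_*]\times U)$. Indeed, after truncating the diffusivity outside the range of the data, it is uniformly parabolic, so [LSU, Ch. V, §6] applies. The maximum principle shows that the truncation is inactive.

These solutions obey the comparison principle, because the difference $w=F_1-F_2$ of two solutions satisfies the linear equation $\partial_qw=\frac12F_1w''+\frac12F_2''w$.

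For $1<\lambda\le Q_*$, the function $\lambda F(\lambda q,b)$ is a solution for $q\le 1$ with larger data, so it dominates $F$. Differentiating at $\lambda=1$, as in [BC], gives $F+q\,\partial_qF\ge0$. That is,
$$F''\ge-2/q\qquad(0<q\le1).\tag{5.3}$$
Thus $F(q,b)+b^2/q$ is convex in $b$. A locally bounded family of such solutions is therefore locally equi-Lipschitz in $b$, uniformly for $q$ away from $0$.

Finally, $\partial_q\log F=\frac12F''$. So for smooth $\zeta$ supported in the interior of $U$,
$$\int\zeta\log F(q,\cdot)=\int\zeta\log F(0,\cdot)+\frac12\int_0^q\!\!\int\zeta''F.\tag{5.4}$$

### Step 3: construction of $H$ and the upper bound

Choose smooth $f_n\downarrow f$ with $f<f_n\le P(0,\cdot)$, and $f_n=P(0,\cdot)$ for $|b|\ge n-\frac12$. Let $H_n$ solve the problem of Step 2 on $[-n,n]$, with initial data $f_n$ and lateral data $P$. By comparison, $\Pi\le H_{n+1}\le H_n\le P$ for every $\Pi$ as above.

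Define $H=\lim H_n$. It is upper semicontinuous, and $H(0,\cdot)=f$. By (5.3), it is locally Lipschitz in $b$, uniformly for $q$ away from $0$. By (5.2) and Lemma 5.1 applied to each $H_n$,
$$Y_\tau\le H(Q-\tau,X_\tau).\tag{5.5}$$

On $[0,1]\times\{f>0\}$, the functions $\Pi$ bound $H_n$ locally away from zero. By interior parabolic estimates, $H$ is a smooth solution of (5.1) there for $q>0$. It is also continuous at $q=0$, since we may take $c$ close to $f(b_0)$ in $\Pi$. Passing to the limit, $H$ satisfies (5.4) for $\zeta$ supported in $\{f>0\}$.

Now let $f(z)=0$. We claim that $H(q,z)=0$ for all $q\in(0,1]$. Otherwise $H_n(q,\cdot)\ge H(q,\cdot)\ge c>0$ near $z$. Apply (5.4) to $H_n$, with $\zeta\ge0$ supported in that neighbourhood and $\zeta(z)>0$. The left side is bounded below. The right side tends to $-\infty$, by (Z) and monotone convergence. This contradiction proves the claim.

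A nonnegative upper semicontinuous function is continuous at its zeros. So $H$ is continuous everywhere. Also, (5.5) is an equality whenever $f(X_\tau)=0$.

### Step 4: the lower bound

Let $I$ be a component of $\{f>0\}$, and let $I_n\uparrow I$ be compact intervals. For each endpoint $b_0$ of $I_n$, choose a function $\Pi$ centred there. Let $c_n>0$ be smaller than both values $\Pi(1,b_0)$.

Choose smooth $\varphi_n$ with $0<\varphi_n\le f$ on $I_n$ and $\varphi_n=c_n$ near $\partial I_n$, such that $\varphi_n\to f$ locally uniformly in $I$. Let $F_n$ solve the problem of Step 2 on $I_n$ with data $\varphi_n$ and $c_n$. Comparison with the $H_k$ gives $F_n\le H$ for $q\le1$. By (5.2) and Lemma 5.1,
$$Y_\tau\ge F_n(Q-\tau,X_\tau)\quad\text{whenever }X_\tau\in I_n.$$
It remains to show that $F_n\to H$ on $(0,1]\times I$.

Put $w_n=\log(H/F_n)\ge0$, so that $0\le H-F_n\le H\min\{1,w_n\}$. Let $\zeta>0$ be smooth on $I$, equal to the distance to the endpoint near each finite endpoint, and equal to $b^{-2}$ near each infinite endpoint. Since $H\le P$, we have $H|\zeta''|\le C\zeta$.

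Let $\chi_k\in C_c^\infty(I)$ be standard cutoffs. They pass from $0$ to $1$ at distance between $1/k$ and $2/k$ from a finite endpoint, and from $1$ to $0$ on $\{k\le|b|\le2k\}$. Put $\zeta_k=\chi_k\zeta$. Then $\zeta_k''-\chi_k\zeta''$ is $O(k)$ on the first kind of region, $O(k^{-4})$ on the second, and zero elsewhere. Since $H\le P$, and $H\to0$ uniformly in $q$ at finite endpoints,
$$\omega_k:=\sup_{q\le1}\int H\,|\zeta_k''-\chi_k\zeta''|\longrightarrow0.$$

Subtract the identities (5.4) for $H$ and $F_n$. For fixed $k$ and large $n$, we get
$$\int\zeta_kw_n(q,\cdot)\le\int\zeta_k\log\frac f{\varphi_n}+\omega_k+C\int_0^q\!\!\int\zeta_kw_n.$$
By Gronwall's inequality, $\limsup_n\int\zeta_kw_n(q,\cdot)\le C\omega_k$. Letting $k\to\infty$ shows that $w_n(q,\cdot)\to0$ in $L^1_{\rm loc}(I)$. By the equi-Lipschitz bound from (5.3), $F_n\to H$ pointwise. Hence $Y_\tau=H(Q-\tau,X_\tau)$.

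### Step 5: the SDE

The function $J=\sqrt H$ is continuous and has linear growth. It is locally $\frac12$-Hölder in $b$, uniformly for $q$ away from $0$. So the SDE in (1.2) has a solution, which is pathwise unique by the Yamada–Watanabe theorem [YW]. In particular, $\Gamma=\Gamma_{b,Q}$ stays at the first zero of $f$ that it meets.

Before that time, $H(Q-\tau,\Gamma(\tau))$ is a local martingale, by Itô's formula and (5.1). This process is continuous on $[0,Q]$ and bounded by $C(1+(\Gamma^*)^2)$, so it is a martingale. This proves (1.2). It also provides a weak solution for every $Q$ and every starting point, so $H$ is unique. ∎

## 6. Proof of Theorem 3(ii)

Fix $T$, $x$ and $v_0$; constants may now depend on $T$ and $v_0$. Set $H(q,\cdot)=H(1,\cdot)$ for $q>1$. By Theorem 2, $K$ is bounded as $\rho\to0$, for every $p$.

We repeatedly use the following fact. Suppose $\xi_n-\xi_n'\to0$ in probability, and both sequences are bounded in every $L^p$. Then $\psi(\xi_n)-\psi(\xi'_n)\to0$ in every $L^p$, for continuous $\psi$ of polynomial growth. Together with (2.3) and Lemma 2.1, this gives
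$$\|A-A^0\|_1\to0\quad\text{uniformly for }t\in[T/4,T].\tag{6.1}$$

A *cube of size $s$* is the product $\Box$ of a time interval of length $s$ and a square of side $\sqrt s$. We write $[\,\cdot\,]_\Box$ for the space-time average over $\Box$.

**Lemma 6.1.** *The following hold uniformly over cubes $\Box\subset[T/2,T]\times\mathbb R^2$ of size $s\in[\rho,1/L]$.*

*(a) $\|[v]_\Box-V(t,s,y)\|_4\le CL^{-1/2}$ for $(t,y)\in\Box$.*

*(b) $[v^2]_\Box-[v]_\Box^2-\ell(s)[f(v)]_\Box\to0$ in $L^1$.*

*(c) If $s\le4\rho$, then $[f(v)]_\Box-f([v]_\Box)\to0$ in $L^1$.*

*Proof.* In each use of Lemma 2.1 below, $\varepsilon\le CL^{-1/2}$.

(a) Average the identity $v_t(y)=V(t-s,s,y)+\int_{t-s}^tdX^{t,y}$ over $\Box$. Apply Lemma 2.1 to the first term. Apply Lemma 2.2 to the second, for each $t$.

(b) By Itô's formula,
$$v_t(y)^2=V(t-s,s,y)^2+2\int_{t-s}^tX^{t,y}dX^{t,y}+\int_0^sA(t-u,u,y)\,d\ell(u).$$
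Average over $\Box$. The first term gives $[v]_\Box^2+O(L^{-1/2})$, by (a) and Lemma 2.1. The second gives $O(L^{-1/2})$, by Lemma 2.2.

In the third term, replace $A$ by $A^0$ using (6.1). The average of $A^0(t-u,u,y)$ over $\Box$ is the integral of $f(v)$ against a probability density. This density is $\mathbf 1_\Box/|\Box|$, shifted by $u$ in time and convolved with $G_{(u+\rho)/2}$ in space. Its $L^1$ distance from $\mathbf 1_\Box/|\Box|$ is at most $C\sqrt{(u+\rho)/s}$. Finally, $\int_0^s\sqrt{(u+\rho)/s}\,d\ell(u)\le C/L$.

(c) By Lemma 2.1, any two values of $v$ on $\Box$ differ by $O(L^{-1/2})$ in $L^4$. ∎

**Proposition 6.2.** *Let $\rho_n\to0$. Let $\Box_n\subset[T/2,T]\times\mathbb R^2$ be cubes whose sizes satisfy $\ell(s_n)\to Q\in(0,1)$. Then $[f(v)]_{\Box_n}-H(Q,[v]_{\Box_n})\to0$ in $L^1$.*

*Proof.* It suffices to prove this along a subsequence. Define $N$ by $\rho_n\le4^{-N}s_n<4\rho_n$. Subdivide $\Box_n$ repeatedly, splitting each cube into 16 cubes of a quarter of its size. Pick a uniform point of $\Box_n$, independent of $v$. Let $\Box^k$ be the cube of size $4^{-k}s_n$ that contains it.

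The three sequences
$$[v]_{\Box^k},\qquad[f(v)]_{\Box^k},\qquad[v^2]_{\Box^k}\qquad(0\le k\le N)$$
are martingales in the filtration generated by $v$ and $\Box^k$. They are bounded in every $L^p$. By Lemmas 6.1(a) and 2.1, the increments of the first are $O(L^{-1/2})$ in $L^4$. Burkholder's inequality then gives
$$\|[v]_{\Box^k}-[v]_{\Box^{k'}}\|_4^2\le C|k-k'|/L.\tag{6.2}$$

Let $\mathbb D$ be the set of rational multiples of $Q$ in $[0,Q]$. For $\tau\in\mathbb D$ take $k=\lfloor N\tau/Q\rfloor$, so that $\ell(4^{-k}s_n)\to Q-\tau$. Along a subsequence, the three martingales converge jointly in finite-dimensional distributions to $(X_\tau,\tilde Y_\tau,Z_\tau)_{\tau\in\mathbb D}$. By uniform integrability, the limit is a martingale in its natural filtration $(\mathcal H_\tau)$. Lemma 6.1(b) and (c) give
$$Z_\tau=X_\tau^2+(Q-\tau)\tilde Y_\tau,\qquad\tilde Y_Q=f(X_Q).$$
By (6.2) and Kolmogorov's criterion, $X$ extends continuously to $[0,Q]$.

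For $\tau<Q$, let $\mathcal F_\tau$ be the completion of $\bigcap_{\tau'>\tau}\mathcal H_{\tau'}$. Let $\mathcal F_Q$ be the completion of $\mathcal H_Q$, and put $Y_\tau=\mathbb E[f(X_Q)\mid\mathcal F_\tau]$. By backward martingale convergence, $X_\tau$ and $X^2_\tau+(Q-\tau)Y_\tau$ are $(\mathcal F_\tau)$-martingales.

Since $(Q-\tau)Y_\tau+\int_0^\tau Y$ is also a martingale, so is $X_\tau^2-\int_0^\tau Y$. Thus $(X,Y)$ is a weak solution. Theorem 3(i) gives $Y_0=H(Q,X_0)$, and hence $\tilde Y_0=\mathbb E[Y_0\mid\mathcal H_0]=H(Q,X_0)$. The claim follows from the continuity of $H$ and uniform integrability. ∎

We return to the fixed point $(T,x)$. Put
$$D(u)=A(T-u,u,x)-H(\ell(u),V(T-u,u,x)),$$
which is bounded in $L^1$. We claim that for each $c>0$,
$$\int_s^{2s}D(u)\,\frac{du}{u+\rho}\to0\quad\text{in $L^1$, uniformly for }\ell(s)\in[c,1-c].\tag{6.3}$$

It suffices to consider sequences with $\ell(s)\to Q\in(0,1)$. Write $\hat H=H(Q,V(T-s,s,x))$. By Lemma 2.1, the $H$-term of $D$ contributes $\hat H\log2+o(1)$. By (6.1), rescaling, and $\rho/s\to0$, the $A$-term contributes
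$$\int_1^2\!\!\int k(u,z)\,f\big(v_{T-su}(x+\sqrt s\,z)\big)\,dz\,du+o(1),\qquad k(u,z)=G_{u/2}(z)/u.$$

If $k$ is replaced by the indicator of a fixed cube, this integral equals $\hat H\iint k+o(1)$. This follows from Proposition 6.2 and Lemmas 6.1(a) and 2.1. Such indicators span a dense subspace of $L^1([1,2]\times\mathbb R^2)$, and $f(v)$ has bounded expectation. So the same holds for our $k$, whose integral is $\log2$. This proves (6.3).

Now sum (6.3) over the $O(L)$ dyadic values of $s$, and divide by $L$. The scales with $\ell(s)\notin[c,1-c]$ contribute $O(c+1/L)$. Letting $c\to0$, we obtain
$$\sup_{0\le s\le T}\Big\|\int_s^TD(u)\,d\ell(u)\Big\|_1\to0.\tag{6.4}$$

For $\tau\in[0,1]$, define $s_\tau$ by $\ell(s_\tau)=(1-\tau)\ell(T)$, and let $\Xi_\tau=X^{T,x}_{T-s_\tau}$. This is a continuous martingale from $a$ to $v_T(x)$. It satisfies $\|\Xi_\tau-\Xi_{\tau'}\|_4\le C|\tau-\tau'|^{1/2}$, so its laws are tight. By (6.4) and $\ell(T)\to1$,
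$$\langle\Xi\rangle_\tau-\int_0^\tau H(1-\tau',\Xi_{\tau'})\,d\tau'\to0\quad\text{in }L^1.$$
Every limit point therefore solves the martingale problem for the SDE in (1.2) with $Q=1$. By Step 5 of Section 5, it has the law of $\Gamma_{a,1}$. Thus $v_T(x)\to\Gamma_{a,1}(1)$ in law. Theorem 2 upgrades this to convergence in every $\mathcal W_p$. ∎

## 7. Examples outside the scope of (1.3)

We take $m=1$ and use three facts from [DG]:

- If $\sigma$ is Lipschitz and $kb_+\le\sigma\le\beta b_+$ with $k>0$, then $\bar Q\ge\beta^{-2}$ (Corollary 1.9).
- For $q<\bar Q(\sigma)$, we have $\bar Q(\sigma)\ge q+\bar Q(J(q,\cdot))$ (Proposition 2.9).
- For $q<\bar Q(\sigma)$, the function $J(q,\cdot)$ has the same zeros as $\sigma$ (Proposition 2.17).

Also, $J(q-\tau,\Gamma_{b,q}(\tau))^2$ is a martingale. So $\Gamma=\Gamma_{b,q}(q)$ satisfies
$$\mathbb E\Gamma^2=b^2+qJ(q,b)^2=b^2+q\,\mathbb E\sigma^2(\Gamma).\tag{7.1}$$

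**Growth constant above one.** Let $\sigma_0(b)=b\,(3+\sin\log b)/4$ for $b>0$, and $\sigma_0(b)=0$ otherwise. Then $\bar Q(\sigma_0)\ge1$. By uniqueness of $J$, the ratio $J(q,b)/b$ is periodic in $\log b$, and it is positive.

Hence $\log\Gamma_{b,1/2}$ is a uniformly elliptic diffusion with bounded coefficients, and its terminal law has full support. Therefore $\mathbb E\sigma_0^2(\Gamma)<\mathbb E\Gamma^2$, and (7.1) gives $J(\frac12,b)^2<2b^2$. By periodicity, $kb_+\le J(\frac12,b)\le\beta'b_+$ with $k>0$ and $\beta'^2<2$. So $\bar Q(\sigma_0)\ge\frac12+\beta'^{-2}>1$.

Scaling gives $\bar Q(\zeta\sigma_0)=\zeta^{-2}\bar Q(\sigma_0)$. Thus Theorem 1(ii) applies to $\sigma=\zeta\sigma_0$ for some $\zeta>1$, although $\limsup_{b\to\infty}\sigma(b)/b>1$.

**After blow-up.** Let $\sigma(b)=\lambda\,(b(1-b))_+$ with $\lambda\ge1$. If $q<\bar Q(\sigma)$ and $b\in(0,1)$, then $\Gamma\in[0,1]$ and $\|\Gamma\|_3\le Cb$. By (7.1),
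$$(1-q\lambda^2)\,\mathbb E\Gamma^2\ge b^2-Cb^3.$$
Taking $b$ small shows $q\lambda^2<1$. Thus $\bar Q(\sigma)\le\lambda^{-2}\le1$, and (1.3) does not apply. Theorem 3 applies for every $\lambda$.

**Square-root noise.** For $\sigma^2=\alpha^2b_+$, the Feller diffusion gives a weak solution, so $H=\sigma^2$. For $\sigma^2=\alpha^2(b(1-b))_+$, a time-changed Fisher–Wright diffusion gives one, so $H=\sigma^2/(1+\alpha^2q)$. These limits were computed formally in [DG, §1.4], where it is noted that they fall outside the theory. Analogous results are known for super-Brownian motion [K] and the voter model [CG]. Theorem 3 proves both limits for every $\alpha$.
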